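\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\def \R {\mathbb{R}}
\def \P {\mathbb{P}}
\def \NN {\mathcal{N}}
\def \e {\varepsilon}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{Random hyperplane tessellations without nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Plan and Vershynin proved that $O(\delta^{-6} w(K)^2)$ random hyperplanes tessellate a subset $K$ of the sphere
  uniformly with error $\delta$, where $w(K)$ is the Gaussian mean width. We give a one-page proof,
  which lowers the exponent $6$ to $4$. It applies the elementary symmetrization and contraction inequality twice
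  and the bounded differences inequality once. As a complement, we show that using Gordon's comparison inequality
  in place of the second contraction yields the exponent $3$, which is optimal for random hyperplanes.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a nonempty subset of the unit sphere $S^{n-1}$. Suppose we cut $K$ by $m$ hyperplanes through the origin,
and estimate the distance between two points by counting the hyperplanes that pass between them.
How many random hyperplanes make this estimate accurate for all pairs of points at once?

To be precise, let $A$ be the $m \times n$ matrix whose rows $a_1,\ldots,a_m$ are normal to the hyperplanes, and put
$$
d_A(x,y) = \frac{1}{m} \big| \{ i :\; \sign\ip{a_i}{x} \ne \sign\ip{a_i}{y} \} \big|,
\qquad
d(x,y) = \frac{1}{\pi} \arccos \ip{x}{y}.
$$
As in \cite{PV}, we use the convention $\sign 0 = 1$.

\begin{definition}[Uniform tessellation, after \cite{PV}]
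  The hyperplanes form a {\em $\delta$-uniform tessellation} of $K$ if $|d_A(x,y) - d(x,y)| \le \delta$ for all $x,y \in K$.
\end{definition}

Plan and Vershynin \cite{PV} answered the question in terms of the {\em Gaussian mean width}
$$
w(K) = \E \sup_{x \in K} |\ip{h}{x}|, \qquad h \sim \NN(0,I_n).
$$
The purpose of this note is to give a short proof of their theorem, in the following stronger form.

\begin{theorem}[Random uniform tessellations]		\label{thm:main}
  Let $K \subseteq S^{n-1}$, $\delta > 0$ and
  $$
  m \ge (16/\delta)^4 \, w(K)^2.
  $$
  Then $m$ independent Haar distributed hyperplanes form a $\delta$-uniform tessellation of $K$
  with probability at least $1 - 2\exp(-\delta^2 m/2)$.
\end{theorem}

\begin{remark}[The original statement]
  Theorem~1.2 of \cite{PV} assumes $m \ge C \delta^{-6} w(K)^2$ and gives the probability $1 - 2\exp(-c\delta^2 m)$.
  It follows with $C = 16^4$ and $c = 1/2$: for $\delta < 1$ we have $\delta^{-6} \ge \delta^{-4}$,
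  and for $\delta \ge 1$ every tessellation is $\delta$-uniform.
  The equivalent statement that $x \mapsto \sign Ax$ embeds $K$ into the Hamming cube
  with additive error $\delta$ \cite[Theorem~1.5]{PV} follows as well.
\end{remark}

\subsection{Optimality}

Changing one lemma in the proof improves the exponent further, at the price of a less elementary tool.

\begin{theorem}[Optimal dependence on $\delta$]		\label{thm:optimal}
  The conclusion of Theorem~\ref{thm:main} also holds whenever
  $$
  m \ge (36/\delta)^3 \, w(K)^2.
  $$
\end{theorem}

For every small $\delta$, Dirksen and Strachan \cite{DS} constructed a set $K$ for which
$m \le c\,\delta^{-3} w(K)^2$ random hyperplanes fail to form a $\delta$-uniform tessellation with probability at least $0.99$.
So Theorem~\ref{thm:optimal} is sharp up to the constant. The matching upper bound in \cite{DS} is for that particular set,
and we are not aware of an earlier one for all $K$. Neither result settles the conjecture in \cite[Section~1.7]{PV},
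where the hyperplanes need not be random.

\subsection{Related work: covering arguments}

The earlier proofs known to us discretize $K$. In \cite{PV}, Sudakov's inequality supplies a net,
on which a softened Hamming distance is controlled by Chernoff's inequality and a union bound.
An embedding into $\ell_1^m$, obtained from symmetrization, contraction and Gaussian concentration, bounds
the differences between points of $K$ and the net. A continuity lemma for the softened distance then joins these two estimates.

Oymak and Recht \cite{OR} kept the net and treated the differences by Slepian's inequality and estimates on order statistics.
They obtained $m \sim \delta^{-4} \log(1/\delta) \, w(K)^2$, and removed the logarithm by an additional sketching step.
Dirksen, Mendelson and Stollenwerk \cite{DMS} used a similar scheme for randomly shifted hyperplanes.
Both papers also give finer bounds through covering numbers and local widths, which we do not recover.

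Our proof of Theorem~\ref{thm:main} has no net, and hence no entropy estimate and no approximation step.
It uses no Gaussian comparison theorem either. Its ingredients are those that \cite{PV} needs for the preliminary
embedding into $\ell_1^m$ alone, with bounded differences in place of Gaussian concentration.

\subsection{Related work: empirical processes}

The individual devices below are known; our contribution is to combine them for this problem.
Bounding a threshold function by a Lipschitz ramp and then contracting is the method of margin bounds
in learning theory, see Koltchinskii and Panchenko \cite{KP} and Bartlett and Mendelson \cite{BM}.
The ramp plays the role that the soft Hamming distance has in \cite{PV}.
The principle that the complexity of a Boolean combination of classes is controlled by the complexities of its parts
also appears in \cite{BM}.

Bilyk and Lacey \cite{BL} viewed $d_A - d$ as an empirical process indexed by symmetric differences of hemispheres,
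and pointed out the relevance of the process indexed by single hemispheres.
Bartl and Mendelson \cite{BaM} bounded the latter by chaining, in terms of Talagrand's $\gamma_1$ functional.
The comparison argument for Theorem~\ref{thm:optimal} is Gordon's escape through a mesh \cite{G88}.
See Montanari and Zhou \cite{MZ} for a closely related bound on one-dimensional projections of a Gaussian sample.

\subsection{Overview of the argument}

We reduce the problem on pairs of points to a problem on single points.
A fixed point lies on the positive side of about half of the hyperplanes.
The worst deviation from this over $K$ is measured by the {\em imbalance}
\begin{equation}		\label{eq:imbalance}
b(K) = \E \sup_{x \in K} \frac{1}{m} \sum_{i=1}^m \sign \ip{a_i}{x}.
\end{equation}
Although $d_A(x,y)$ is discontinuous in $x$ and $y$, it is a Lipschitz function of their signs.
One contraction therefore bounds the expected error of the tessellation, in either direction, by $2b(K)$.
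A second contraction, applied to a ramp lying above the sign function, bounds $b(K)$ in terms of $w(K)$.
Finally, the error is concentrated because one hyperplane can change it by at most $1/m$.

Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main}.
Section~\ref{sec:optimal} is needed only for Theorem~\ref{thm:optimal}.

\subsection{Notation}

We realize the Haar distributed hyperplanes as $a_i^\perp$ with independent $a_i \sim \NN(0,I_n)$.
We write $\e_1,\ldots,\e_m$ for independent uniform random signs and $\gamma$ for an $\NN(0,1)$ variable,
all independent of everything else. Passing to the closure does not change $w(K)$, so we assume that $K$
is compact.\footnote{This takes care of measurability. For each supremum over $K$ or $K \times K$ that occurs below,
the event that it exceeds a given level is a projection of a $\sigma$-compact set, and so is Borel.
In the general Lemma~\ref{lem:contraction}, the suprema are assumed measurable.}

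\section{Proof of Theorem~\ref{thm:main} by two contractions}		\label{sec:main}

\subsection{Symmetrization and contraction}

The following inequality is classical, see \cite[Lemma~6.3 and Theorem~4.12]{LT}.
We include the usual proof for completeness.

\begin{lemma}[Symmetrization and contraction]		\label{lem:contraction}
  Let $X_1,\ldots,X_m$ be independent real random processes on a set $T$ with $\E \sup_{s \in T} |X_i(s)| < \infty$,
  and let $\varphi : \R \to \R$ be $L$-Lipschitz. Then
  $$
  \E \sup_{s \in T} \sum_{i=1}^m \big[ \varphi(X_i(s)) - \E \varphi(X_i(s)) \big]
  \le 2L \, \E \sup_{s \in T} \sum_{i=1}^m \e_i X_i(s).
  $$
\end{lemma}

\begin{proof}
We may assume $L = 1$. Let $(X_i')$ be an independent copy of $(X_i)$.
By Jensen's inequality and the symmetry of $\varphi(X_i) - \varphi(X_i')$, the left side is at most
$$
\E \sup_s \sum_i \e_i \big[ \varphi(X_i(s)) - \varphi(X_i'(s)) \big]
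\le 2 \E \sup_s \sum_i \e_i \varphi(X_i(s)).
$$
Now condition on $(X_i)$ and remove $\varphi$ from one term at a time.
This does not decrease the expectation, since for any bounded $f, X : T \to \R$ and a random sign $\e$,
\begin{align*}
2\E \sup_s \big[ f(s) + \e \varphi(X(s)) \big]
  &= \sup_{s,s'} \big[ f(s) + f(s') + \varphi(X(s)) - \varphi(X(s')) \big] \\
  &\le \sup_{s,s'} \big[ f(s) + f(s') + |X(s) - X(s')| \big]
  = 2\E \sup_s \big[ f(s) + \e X(s) \big].
\end{align*}
In the last step, the symmetry between $s$ and $s'$ allows us to drop the absolute value.
\end{proof}

\subsection{From pairs to points}

Let $x,y \in S^{n-1}$ make an angle $\theta$. The projection of $a_i$ onto a plane containing $x$ and $y$ has a uniformly distributed
direction, and the directions that separate $x$ from $y$ fill two arcs of length $\theta$. Hence $\E d_A(x,y) = \theta/\pi = d(x,y)$.
We have to bound the two one-sided errors
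$$
Z_\pm = \sup_{x,y \in K} \pm \big( d_A(x,y) - d(x,y) \big).
$$

\begin{lemma}[Reduction to the imbalance]		\label{lem:pairs}
  One has $\E Z_\pm \le 2 b(K)$.
\end{lemma}

\begin{proof}
Take $T = K \times K$, $X_i(x,y) = \sign\ip{a_i}{x} - \sign\ip{a_i}{y}$ and $\varphi(u) = \pm |u|/2$.
Then $\frac{1}{m} \sum_i \varphi(X_i(x,y)) = \pm d_A(x,y)$, so Lemma~\ref{lem:contraction} with $L = 1/2$ gives
$$
\E Z_\pm
\le \E \sup_{x,y \in K} \frac{1}{m} \sum_{i=1}^m \e_i X_i(x,y)
= 2 \E \sup_{x \in K} \frac{1}{m} \sum_{i=1}^m \e_i \sign\ip{a_i}{x}.
$$
We have $\e_i \sign\ip{a_i}{x} \le \sign\ip{\e_i a_i}{x}$, also when $\ip{a_i}{x} = 0$.
Since $(\e_i a_i)$ has the same distribution as $(a_i)$, the right side is at most $2b(K)$ by \eqref{eq:imbalance}.
\end{proof}

\subsection{Control of the imbalance}

\begin{lemma}[Imbalance]		\label{lem:imbalance}
  One has $b(K) \le 4 \big( w(K)^2/m \big)^{1/4}$.
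\end{lemma}

\begin{proof}
For $t > 0$, let $\varphi$ be the ramp that equals $-1$ on $(-\infty,-t]$, equals $1$ on $[0,\infty)$, and is affine in between.
It is $(2/t)$-Lipschitz and $\varphi \ge \sign$. For every unit vector $x$,
$$
\E \varphi(\ip{a_i}{x}) = \E \big[ \varphi(\gamma) - \sign \gamma \big] \le 2 \, \P\{ -t < \gamma < 0 \} \le t.
$$
Apply Lemma~\ref{lem:contraction} with $T = K$ and $X_i(x) = \ip{a_i}{x}$. As $\sum_i \e_i a_i \sim \NN(0, m I_n)$, we get
$$
b(K)
\le \E \sup_{x \in K} \frac{1}{m} \sum_{i=1}^m \varphi(\ip{a_i}{x})
\le t + \frac{4}{tm} \E \sup_{x \in K} \Big\langle \sum_{i=1}^m \e_i a_i, x \Big\rangle
\le t + \frac{4 w(K)}{t \sqrt{m}}.
$$
Choose $t = 2 (w(K)^2/m)^{1/4}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}		\label{sec:conclusion}

The bounded differences inequality \cite{McD} states the following. If a function $Z$ of $m$ independent random arguments
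changes by at most $1/m$ when any one argument is replaced, then $\P\{ Z > \E Z + u \} \le \exp(-2mu^2)$ for all $u > 0$.

Replacing one $a_i$ changes every $d_A(x,y)$, and therefore $Z_\pm$, by at most $1/m$.
Lemmas~\ref{lem:pairs} and~\ref{lem:imbalance} and the assumption on $m$ give
$\E Z_\pm \le 8 (w(K)^2/m)^{1/4} \le \delta/2$. Taking $u = \delta/2$, we obtain
$$
\P \Big\{ \sup_{x,y \in K} |d_A(x,y) - d(x,y)| > \delta \Big\}
\le \P\{ Z_+ > \delta \} + \P\{ Z_- > \delta \}
\le 2 \exp(-\delta^2 m/2).
$$
Theorem~\ref{thm:main} is proved. \qed

\section{Proof of Theorem~\ref{thm:optimal} on the optimal dependence on $\delta$}		\label{sec:optimal}

The proof of Lemma~\ref{lem:imbalance} pays for the slope $2/t$ in all $m$ terms,
although typically only about $tm$ of them fall on the sloping part of the ramp.
We avoid this loss by using the following case of Gordon's inequality \cite{G85}; see also \cite[Section~3.3]{LT}.

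\begin{theorem}[Gordon's comparison inequality]		\label{thm:Gordon}
  Let $(X_{ij})$ and $(Y_{ij})$ be finite centered Gaussian arrays such that $\E X_{ij} X_{kl} \ge \E Y_{ij} Y_{kl}$
  for all indices, with equality when $i = k$. Then for all real numbers $\lambda_{ij}$ and $r$,
  $$
  \P \Big\{ \min_i \max_j (X_{ij} - \lambda_{ij}) \ge r \Big\} \ge \P \Big\{ \min_i \max_j (Y_{ij} - \lambda_{ij}) \ge r \Big\}.
  $$
\end{theorem}

In this section $g \sim \NN(0,I_m)$ and $h \sim \NN(0,I_n)$ are independent, and $W = \sup_{x \in K} |\ip{h}{x}|$.
Thus $\E W = w(K)$. We write $\dist$ for the Euclidean distance. The next lemma follows the argument of \cite{G88}.

\begin{lemma}[Escape from a set]		\label{lem:escape}
  For every nonempty closed set $B \subseteq \R^m$,
  $$
  \P\{ AK \cap B \ne \emptyset \} \le 2 \, \P\{ \dist(g,B) \le W \}.
  $$
\end{lemma}

\begin{proof}
For $x \in K$ and $u \in S^{m-1}$, put $X(x,u) = \ip{Ax}{u} + \gamma$ and $Y(x,u) = \ip{g}{u} + \ip{h}{x}$. Then
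$$
\E X(x,u) X(x',u') - \E Y(x,u) Y(x',u') = (1 - \ip{x}{x'})(1 - \ip{u}{u'}) \ge 0,
$$
with equality when $x = x'$. Use Theorem~\ref{thm:Gordon} with $i = (x,z) \in K \times B$, $j = u$ and $\lambda_{ij} = \ip{z}{u}$.
It shows that the first of the random variables
\begin{align*}
\xi &= \inf_{x,z} \sup_u \big[ X(x,u) - \ip{z}{u} \big] = \dist(AK,B) + \gamma, \\
\eta &= \inf_{x,z} \sup_u \big[ Y(x,u) - \ip{z}{u} \big] \ge \dist(g,B) - W
\end{align*}
stochastically dominates the second. (Start with finite index sets, and increase them to countable dense sets,
first in $u$ and then in $(x,z)$. Stochastic domination is preserved by almost sure limits.)
Since $\gamma$ is independent of $A$,
\[
\tfrac{1}{2} \, \P\{ AK \cap B \ne \emptyset \} \le \P\{ \xi \le 0 \} \le \P\{ \eta \le 0 \} \le \P\{ \dist(g,B) \le W \}. \qedhere
\]
\end{proof}

It remains to count how many signs of $g$ can be changed by a perturbation of length $W$.

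\begin{lemma}[Imbalance: sharp version]		\label{lem:imbalance sharp}
  One has $b(K) \le 9 \big( w(K)^2/m \big)^{1/3}$.
\end{lemma}

\begin{proof}
Write $S(z) = \sum_{i=1}^m \sign z_i$. Let $t = (W^2/m)^{1/3}$, which is almost surely positive and independent of $g$.
Suppose $\|z - g\|_2 \le W$. If $g_i < 0 \le z_i$, then either $-t \le g_i < 0$ or $|z_i - g_i| > t$,
and the latter holds for at most $W^2/t^2$ indices. Therefore
\begin{equation}		\label{eq:R}
S(z) \le R := |S(g)| + 2 \big| \{ i :\; -t \le g_i < 0 \} \big| + 2W^2/t^2.
\end{equation}
Averaging over $g$ gives $\E [R \mid W] \le \sqrt{m} + mt + 2W^2/t^2 = \sqrt{m} + 3 (mW)^{2/3}$.
By Jensen's inequality, $\E R \le \sqrt{m} + 3 (m \, w(K))^{2/3}$.

For $k = 1,\ldots,m$, the set $B_k = \{ z :\; S(z) \ge k \}$ is nonempty, and it is closed because $\sign 0 = 1$.
By \eqref{eq:R}, $\dist(g,B_k) \le W$ implies $R \ge k$. Since $S$ takes integer values, Lemma~\ref{lem:escape} yields
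$$
m \, b(K)
\le \sum_{k=1}^m \P\{ AK \cap B_k \ne \emptyset \}
\le 2 \sum_{k=1}^m \P\{ R \ge k \}
\le 2 \E R
\le 2\sqrt{m} + 6 \big( m \, w(K) \big)^{2/3}.
$$
Finally, $w(K) \ge \E|\gamma| = \sqrt{2/\pi}$, so $2\sqrt{m} \le 3 (m \, w(K))^{2/3}$. Divide by $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Lemmas~\ref{lem:pairs} and~\ref{lem:imbalance sharp} give $\E Z_\pm \le 18 (w(K)^2/m)^{1/3} \le \delta/2$.
Now apply the bounded differences inequality exactly as in Section~\ref{sec:conclusion}.
\end{proof}

\end{document}
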